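\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\d}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\F}{\mathbf F}

\begin{document}

\title[Hard edge of the Cauchy--Laguerre chain]{The hard edge of the Cauchy--Laguerre matrix chain via scalar orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertola and Bothner proved that the correlation kernels of the Cauchy--Laguerre chain of $p=2$ or $3$ matrices converge at the hard edge to Meijer-G kernels. For $p=3$ they used a steepest descent analysis of a $4\times4$ Riemann--Hilbert problem. We give a short proof in two parts. First, Whittaker functions turn the Cauchy biorthogonal polynomials into ordinary orthogonal polynomials for one positive measure on the line. Second, the asymptotics of these polynomials follow from a comparison, up to constant factors, with the continuous dual Hahn polynomials, and from Liouville's theorem. The proof covers all kernels and all admissible exponents. It also applies to chains of any length whose interior exponents satisfy $a_2=-a_3=a_4=\cdots$.
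\end{abstract}

\maketitle

\section{Introduction}

The statistics of the smallest eigenvalues of a large positive definite random matrix are governed by a scaling limit of its correlation kernel. For the Laguerre Unitary Ensemble this limit is the Bessel kernel \cite{TW}. Other limits arise when several matrices are coupled. The Cauchy chain, introduced in \cite{BGS1} for $p=2$ and in \cite{BB} for general $p$, is the probability measure proportional to
\begin{equation*}
\frac{e^{-\operatorname{tr}\sum_{j=1}^pU_j(M_j)}}{\prod_{j=1}^{p-1}\det(M_j+M_{j+1})^n}\,\d M_1\cdots\d M_p
\end{equation*}
on $p$-tuples of positive definite $n\times n$ matrices. By the Eynard--Mehta theorem \cite{EM}, its eigenvalues form a determinantal process with $p^2$ kernels.

Bertola and Bothner conjectured that these kernels converge near the origin to explicit Meijer-G kernels. Their main theorem \cite[Theorem 2.12]{BB} confirms this for Laguerre potentials and $p=2,3$. The case $p=2$ rests on the closed formulas of \cite{BGS3}. The case $p=3$ requires a four-sheeted spectral curve, an outer parametrix, Airy parametrices, a $4\times4$ Meijer-G parametrix, and an iterated matching on a shrinking circle. Molag \cite{Mo} later showed that the matching follows from a general theorem. This shortens one step and leaves the others in place. We know of no other proof for $p=3$.

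Here we prove the theorem without Riemann--Hilbert problems or equilibrium measures. The steps are as follows:
\begin{enumerate}
\item we express all kernels through the Christoffel--Darboux kernel of one positive measure (Theorem \ref{thmI});
\item we find the asymptotics of that kernel from a priori bounds and Liouville's theorem (Theorem \ref{thmII});
\item we deduce the hard edge limit by dominated convergence (Theorem \ref{main}).
\end{enumerate}
At no extra cost we obtain a family of cases of the conjecture for every $p\geq4$.

Several ingredients are classical. Whittaker functions diagonalize the operator with kernel $e^{-(x+y)/2}/(x+y)$ and its weighted versions; see Rosenblum \cite{Ro} and Olshanski \cite{Ol}. The associated transform \cite{Wim} maps Laguerre polynomials to continuous dual Hahn polynomials, as Koornwinder observed \cite{Ko}. Our measure is Wilson's \cite{Wil}, with $p+2$ parameters in place of four; weights of this form also appear in \cite{Ya}. Comparison of Christoffel functions, combined with normal families, is Lubinsky's approach to universality \cite{Lu1,Lu2}. Our normalization of the Christoffel--Darboux formula is that of de Branges \cite{dB}. From \cite{BB} we take only the definitions and the statement to be proved.

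\section{Statement of results}

Let $p\geq2$ and
\begin{equation}\label{adm}
U_j(x)=Nx-a_j\ln x,\qquad a_{k\ell}\equiv\sum_{j=k}^{\ell}a_j>-1\quad(1\leq k\leq\ell\leq p).
\end{equation}
Empty sums are zero. For polynomials $\psi,\phi$ and $x,y>0$, put $\psi^{[1]}=\psi$, $\phi^{[p]}=\phi$ and
\begin{equation*}
\psi^{[\ell+1]}(y)=\int_0^\infty\psi^{[\ell]}(z)\frac{e^{-U_\ell(z)}}{z+y}\,\d z,\qquad
\phi^{[j-1]}(x)=\int_0^\infty\phi^{[j]}(z)\frac{e^{-U_j(z)}}{x+z}\,\d z.
\end{equation*}
The monic Cauchy biorthogonal polynomials are defined by $\int_0^\infty\psi_k^{[p]}\phi_m\,e^{-U_p}\,\d y=h_k\delta_{km}$. Let $E_{j\ell}=0$ for $j\geq\ell$, and
\begin{equation*}
E_{j,j+1}(x,y)=\frac1{x+y},\qquad E_{j,\ell+1}(x,y)=\int_0^\infty E_{j\ell}(x,z)\frac{e^{-U_\ell(z)}}{z+y}\,\d z\quad(\ell>j).
\end{equation*}
For $a>-1$ and $\epsilon>0$ we have $\int_0^\infty z^ae^{-z}(z+y)^{-1}\d z=O(y^{\min(a,0)-\epsilon})$ as $y\to0$. Hence \eqref{adm} makes all these integrals converge absolutely, locally uniformly in the exponents. The correlation kernels are
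\begin{equation*}
\mathbb K_{j\ell}(x,y)=e^{-\frac12U_j(x)-\frac12U_\ell(y)}\,\mathbb M_{j\ell}(x,y),\qquad
\mathbb M_{j\ell}(x,y)=\sum_{k=0}^{n-1}\frac{\phi_k^{[j]}(x)\psi_k^{[\ell]}(y)}{h_k}-E_{j\ell}(x,y).
\end{equation*}

\begin{definition}[Meijer-G kernels, {\cite[Definition 2.9]{BB}}]\label{defG}
With $K(u)=(-1)^p\prod_{s=0}^p(u-a_{1s})$, let
\begin{align*}
\mathcal G^{(p)}_{j\ell}(\xi,\eta)=\frac1{(-1)^\ell\eta-(-1)^j\xi}\int_L\int_{\widehat L}&
\frac{\prod_{s=0}^{\ell-1}\Gamma(u-a_{1s})}{\prod_{s=\ell}^p\Gamma(1+a_{1s}-u)}\,
\frac{\prod_{s=j}^p\Gamma(a_{1s}-v)}{\prod_{s=0}^{j-1}\Gamma(1-a_{1s}+v)}\\
&\times\frac{K(u)-K(v)}{u-v}\,\xi^v\eta^{-u}\,\frac{\d v\,\d u}{(2\pi i)^2}.
\end{align*}
The loop $L$ begins and ends at $-\infty$ and encloses the poles in $u$. The loop $\widehat L$ begins and ends at $+\infty$ and encloses the poles in $v$. Both cross the real axis upwards. Where the prefactor is singular, the value is taken by continuity.
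\end{definition}

\begin{theorem}\label{main}
Assume \eqref{adm} with $N=n$, and
\begin{equation}\label{alt}
a_j+a_{j+1}=0\qquad\text{for }2\leq j\leq p-2,
\end{equation}
which is no restriction when $p=2,3$. Put $c_0=p^p/4^{p-1}$ and $\varpi_j=(p+1)(a_{1j}-\frac12a_j)$. Then for all $1\leq j,\ell\leq p$,
\begin{equation*}
\lim_{n\to\infty}\frac{c_0}{n^{p+1}}\,n^{\varpi_\ell-\varpi_j}\,\mathbb K_{j\ell}\Big(\frac{c_0\xi}{n^{p+1}},\frac{c_0\eta}{n^{p+1}}\Big)
=c_0^{\frac{\varpi_\ell-\varpi_j}{p+1}}\,\xi^{\frac12a_j-a_{1j}}\,\eta^{\frac12a_\ell+a_{1,\ell-1}}\,\mathcal G^{(p)}_{j\ell}(\xi,\eta),
\end{equation*}
uniformly for $\xi,\eta$ in compact subsets of $(0,\infty)$.
\end{theorem}

\begin{remark}
For $p=2,3$ this is \cite[Theorem 2.12]{BB}, with $c_0=1$ and $c_0=\frac{27}{16}$ respectively. For $p\geq4$ it proves \cite[Conjecture 2.10]{BB} for Laguerre potentials satisfying \eqref{alt}. We make no claim about the remaining cases of the conjecture.
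\end{remark}

\subsection{Part I: reduction to a positive measure}
We write $\Gamma(b\pm\mu)=\Gamma(b+\mu)\Gamma(b-\mu)$, and similarly for Pochhammer symbols. Define $b_0,\dots,b_{p+1}$ by
\begin{equation*}
b_1=\tfrac12(1+a_2),\qquad b_0=b_1+a_1,\qquad b_{r+1}=1-b_r\ \ (1\leq r<p),\qquad b_{p+1}=b_p+a_p.
\end{equation*}
By \eqref{alt},
\begin{equation}\label{ab}
a_{1s}=b_0-b_s\quad(0\leq s<p),\qquad a_{1s}=b_0+b_{s+1}-1\quad(1\leq s\leq p).
\end{equation}
Thus $b_r+b_s=1+a_{r+1,s-1}$ for $r<s$, except for the pairs $(0,1)$ and $(p,p+1)$. For these, $b_0+b_1=1+a_{12}$, while $b_p+b_{p+1}$ equals $1+a_{p-1,p}$ if $p\geq3$ and $1$ if $p=2$. So \eqref{adm} says exactly that
\begin{equation}\label{pair}
b_r+b_s>0\qquad(r\neq s).
\end{equation}
In particular, at most one $b_r$ is $\leq0$. If $b_r<0$, let $\mu_k=-b_r-k$ for those integers $k\geq0$ for which this number is positive. Otherwise there are no $\mu_k$. Put
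\begin{equation*}
D(\mu)=\frac{\prod_{s=0}^{p+1}\Gamma(b_s+\mu)}{\Gamma(2\mu)},\qquad w(\mu)=D(\mu)D(-\mu),\qquad
\rho_k=\frac{\prod_{s\neq r}\Gamma(b_s\pm\mu_k)}{k!\,(1+2\mu_k)_k\,\Gamma(2\mu_k)}.
\end{equation*}
In the half-plane $\Re\mu\geq0$, the poles of $D$ are the $\mu_k$, and they are simple. The only possible zero there is a simple zero at the origin. By \eqref{pair}, $\rho_k>0$. Hence
\begin{equation*}
\int f(z)\,\d\rho(z)=\frac1{4\pi}\int_{\mathbb R}f(-\lambda^2)\,|D(i\lambda)|^2\,\d\lambda+\sum_k\rho_kf(\mu_k^2)
\end{equation*}
defines a positive measure $\rho$ on $\mathbb R$. Let $P_k$ be its orthonormal polynomials and $\Pi_n(z,z')=\sum_{k<n}P_k(z)P_k(z')$. For an even function $f(\mu)$ we write $\langle f\rangle=\int f(\sqrt z)\,\d\rho(z)$.

Let $U$ and $M$ be Kummer's functions. The Whittaker-type function
\begin{equation}\label{conn}
W_b(\mu,y)=y^\mu U(b+\mu,1+2\mu,y)=\frac{\Gamma(-2\mu)}{\Gamma(b-\mu)}\,y^\mu M(b+\mu,1+2\mu,y)+(\mu\to-\mu)
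\end{equation}
is entire in $(b,\mu)$ and even in $\mu$ \cite[\S13.2]{DLMF}. Set
\begin{equation*}
\tilde g_j(\mu,x)=\frac{W_{b_j}(\mu,x)}{\prod_{r<j}\Gamma(b_r\pm\mu)},\qquad
g_\ell(\mu,y)=\frac{W_{b_\ell}(\mu,y)}{\prod_{r>\ell}\Gamma(b_r\pm\mu)}.
\end{equation*}

\begin{theorem}\label{thmI}
Let $N=1$ and $\mathcal M_{j\ell}(x,y)=x^{b_{j+1}}y^{b_{\ell-1}}\,\mathbb M_{j\ell}(x,y)$. Then
\begin{equation*}
\mathcal M_{j\ell}(x,y)=\sum_{k<n}\big\langle P_k(\mu^2)\tilde g_j(\mu,x)\big\rangle\big\langle P_k(\mu^2)g_\ell(\mu,y)\big\rangle-\mathbf 1_{j<\ell}\,\big\langle\tilde g_j(\mu,x)g_\ell(\mu,y)\big\rangle.
\end{equation*}
\end{theorem}

\subsection{Part II: asymptotics of the orthogonal polynomials}
Let $\mathcal P$ be the discrete set $\frac1{2p}\mathbb Z\cup\bigcup_r(\pm b_r+\mathbb Z)$. For a polynomial $P$ put
\begin{equation*}
\widehat P(\mu)=2\mu\int\frac{P(z)\,\d\rho(z)}{\mu^2-z}
=\frac1{2\pi i}\int_{i\mathbb R}\frac{P(\tau^2)w(\tau)}{\mu-\tau}\,\d\tau+\sum_k\frac{2\mu\rho_kP(\mu_k^2)}{\mu^2-\mu_k^2},\qquad\Re\mu>0.
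\end{equation*}
Since $w$ is even and analytic near $i\mathbb R$, the function $\widehat P$ continues analytically across $i\mathbb R$, and
\begin{equation}\label{refl}
\widehat P(\mu)+\widehat P(-\mu)=P(\mu^2)w(\mu).
\end{equation}
So $\widehat P$ is meromorphic in $\mathbb C$. Its poles lie in $\mathcal P\setminus\{0\}$, and their orders are bounded independently of $P$. For vectors in $\mathbb C^2$ we write $\mathbf u\wedge\mathbf v=u_1v_2-u_2v_1$.

\begin{theorem}\label{thmII}
Let $t=n^p/c_0$. There are pairs of polynomials $\F=\F_n$ such that
\begin{equation}\label{CD}
(z-z')\,\Pi_n(z,z')=\F(z)\wedge\F(z'),\qquad \F(\mu^2)\wedge\widehat\F(\mu)=2\mu,
\end{equation}
with the following properties.
\begin{enumerate}
\item[(a)] $|\F(\mu^2)|\leq(Ct)^{\Re\mu}$ for $\Re\mu\geq1$, $|\Im\mu|\leq1$, with $C$ independent of $n$.
\item[(b)] Every subsequence has a further subsequence along which
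\begin{equation*}
t^\mu\,\widehat\F(\mu)\to D(\mu)(\mathbf u+\mu\mathbf v)\ \ \text{on }\mathbb C\setminus\mathcal P,\qquad
t^{-\mu}\,\F(\mu^2)\to\frac{\mathbf u-\mu\mathbf v}{D(\mu)}\ \ \text{on }\Re\mu>0,
\end{equation*}
locally uniformly, for some constant vectors with $\mathbf u\wedge\mathbf v=1$.
\end{enumerate}
\end{theorem}

Section \ref{secI} proves Theorem \ref{thmI}. Section \ref{secII} proves Theorem \ref{thmII} and then combines the two to obtain Theorem \ref{main}. Throughout, $c$ and $C$ denote positive constants that do not depend on $n$.

\section{Part I. The kernels at finite $n$: proof of Theorem \ref{thmI}}\label{secI}

We use three classical integrals. For $b>0$ and $\mu\in i\mathbb R$ we have \cite[\S13.4(iii)]{DLMF}
\begin{align}
e^{-y}W_b(\mu,y)&=\frac1{2\pi i}\int_{\Re s=\epsilon}\frac{\Gamma(s\pm\mu)}{\Gamma(b+s)}\,y^{-s}\,\d s,&&\epsilon>0,\label{MB1}\\
\Gamma(b\pm\mu)W_b(\mu,y)&=\frac1{2\pi i}\int_{\Re s=\epsilon}\Gamma(s\pm\mu)\Gamma(b-s)\,y^{-s}\,\d s,&&0<\epsilon<b.\label{MB2}
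\end{align}
For $b,d,s$ with positive real parts, the continuous dual Hahn integral \cite[\S9.3]{KLS} is
\begin{equation}\label{Hahn}
\frac1{4\pi i}\int_{i\mathbb R}\frac{\Gamma(b\pm\mu)\Gamma(d\pm\mu)\Gamma(s\pm\mu)}{\Gamma(\pm2\mu)}\,\d\mu=\Gamma(b+d)\Gamma(b+s)\Gamma(d+s).
\end{equation}
By Mellin inversion, \eqref{MB1} gives
\begin{equation}\label{Mel}
\int_0^\infty y^{s-1}e^{-y}W_b(\mu,y)\,\d y=\frac{\Gamma(s\pm\mu)}{\Gamma(b+s)},\qquad\Re s>0.
\end{equation}
By Stirling's formula, the integrals in \eqref{MB1} and \eqref{MB2}, with absolute values inside, are at most $C(1+|\mu|)^Cy^{-\epsilon}$ times $e^{-\pi|\mu|/2}$ and $e^{-\pi|\mu|}$ respectively. These bounds justify every interchange of integrals in this section.

\begin{lemma}
Let $0<b<1$, $b'=1-b$, $\Re d>0$ and $\mu\in i\mathbb R$. Then
\begin{align}
\frac1{4\pi i}\int_{i\mathbb R}\frac{\Gamma(b\pm\mu)\Gamma(d\pm\mu)}{\Gamma(\pm2\mu)}\,W_b(\mu,y)\,\d\mu&=\Gamma(b+d)\,y^d,\label{I1}\\
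\int_0^\infty\frac{y^{-b}e^{-y}W_b(\mu,y)}{x+y}\,\d y&=\Gamma(b'\pm\mu)\,x^{-b}\,W_{b'}(\mu,x),\label{I2}\\
\frac1{4\pi i}\int_{i\mathbb R}\frac{\Gamma(b\pm\mu)\Gamma(b'\pm\mu)}{\Gamma(\pm2\mu)}\,W_b(\mu,x)W_{b'}(\mu,y)\,\d\mu&=\frac{x^{b'}y^b}{x+y}.\label{I3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{MB1} and \eqref{Hahn}, $e^{-y}$ times the left side of \eqref{I1} is $\Gamma(b+d)\frac1{2\pi i}\int\Gamma(d+s)y^{-s}\d s$. This equals $\Gamma(b+d)y^de^{-y}$. For the other two identities we use
\begin{equation}\label{beta}
\frac1{x+y}=\frac1{2\pi i}\int\Gamma(s)\Gamma(1-s)\,x^{-s}y^{s-1}\,\d s,\qquad0<\Re s<1.
\end{equation}
Take $b<\Re s<1$ and apply \eqref{Mel}. The left side of \eqref{I2} becomes $\frac1{2\pi i}\int\Gamma(1-s)\Gamma(s-b\pm\mu)x^{-s}\d s$, which is the right side by \eqref{MB2}. In \eqref{I3}, insert \eqref{MB2} for $W_{b'}$ and apply \eqref{I1} with $d=s$. The result is $\frac1{2\pi i}\int\Gamma(b+s)\Gamma(b'-s)(x/y)^s\d s$, which \eqref{beta} evaluates.
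\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}]
Define degree-preserving linear bijections onto the polynomials in $\mu^2$ by
\begin{equation*}
\mathcal A:y^k\mapsto\frac{(b_0\pm\mu)_k}{\Gamma(b_0+b_1+k)},\qquad
\tilde{\mathcal A}:x^k\mapsto\frac{(b_{p+1}\pm\mu)_k}{\Gamma(b_p+b_{p+1}+k)}.
\end{equation*}
We claim that for all polynomials $\psi,\phi$,
\begin{equation}\label{four}
\begin{aligned}
y^{b_{\ell-1}}\psi^{[\ell]}(y)&=\langle g_\ell\,\mathcal A\psi\rangle,&\qquad
\int_0^\infty\psi^{[p]}\phi\,e^{-U_p}\,\d y&=\langle\mathcal A\psi\cdot\tilde{\mathcal A}\phi\rangle,\\
x^{b_{j+1}}\phi^{[j]}(x)&=\langle\tilde g_j\,\tilde{\mathcal A}\phi\rangle,&
x^{b_{j+1}}y^{b_{\ell-1}}E_{j\ell}(x,y)&=\langle\tilde g_jg_\ell\rangle\quad(j<\ell).
\end{aligned}
\end{equation}
The pairing identity shows that $\psi_k$ and $\phi_k$ exist and that $\mathcal A\psi_k(\mu)\,\tilde{\mathcal A}\phi_k(\nu)=h_kP_k(\mu^2)P_k(\nu^2)$. The other three identities then give the theorem.

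{\it First case: all $b_r>0$.} This holds for $a=(a_1,\dots,a_p)$ near $0$. Here $\langle f\rangle=\frac1{4\pi i}\int_{i\mathbb R}fw\,\d\mu$, and $0<b_r<1$ for $1\leq r\leq p$. The formula for $\psi^{[1]}$ is \eqref{I1} with $b=b_1$ and $d=b_0+k$. The formula for $E_{j,j+1}$ is \eqref{I3} with $b=b_j$. For $\ell<p$ we have $a_\ell=b_{\ell-1}-b_\ell$, so \eqref{I2} reads
\begin{equation*}
\int_0^\infty z^{-b_{\ell-1}}g_\ell(\mu,z)\,\frac{e^{-U_\ell(z)}}{z+y}\,\d z=y^{-b_\ell}g_{\ell+1}(\mu,y).
\end{equation*}
This gives the formulas for all $\psi^{[\ell]}$ and $E_{j\ell}$ by induction. The formula for $\phi^{[j]}$ is the mirror image, since $a_j=b_{j+1}-b_j$ for $j>1$. Finally, \eqref{Mel} with $s=b_{p+1}+k$ gives $\int_0^\infty y^{k-b_{p-1}}g_p(\mu,y)e^{-U_p(y)}\d y=\tilde{\mathcal A}x^k$. This proves the pairing identity.

{\it Second case: general exponents.} Call $a$ \emph{resonant} if $2b_r\in\{0,-1,-2,\dots\}$ for some $r$. For non-resonant $a$ there is a contour $\mathcal C$ that is symmetric under $\mu\mapsto-\mu$ and has all points $b_r+k$, $k\geq0$, on its right. We take it to follow $i\mathbb R$ upwards for $|\mu|>1+\max_r|b_r|$. The residue of $w$ at $\mu_k$ is $\rho_k$, so
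\begin{equation}\label{Wil}
\langle f\rangle=\frac1{4\pi i}\int_{\mathcal C}f(\mu)w(\mu)\,\d\mu
\end{equation}
for each of the even entire functions $f$ in \eqref{four}.

Now let $a$ be complex, subject to \eqref{alt} and $\Re a_{k\ell}>-1$. The left sides of \eqref{four} are holomorphic on this convex domain. By \eqref{conn} and Stirling's formula, $fw$ decays exponentially along $i\mathbb R$, locally uniformly in $a$. So the integrals \eqref{Wil} are holomorphic off the resonant hyperplanes, whose complement is connected. Hence \eqref{four} holds for all non-resonant $a$.

For real $a$, the right sides of \eqref{four} are continuous in $a$. Indeed, $w(i\lambda)$ is locally bounded in $(a,\lambda)$ by \eqref{pair}, and $\rho_k\to0$ as $\mu_k\to0$. This covers the resonant values.
\end{proof}

\section{Part II. Asymptotics: proof of Theorems \ref{thmII} and \ref{main}}\label{secII}

From now on $\sigma=\Re\mu$. Fix a large $R_0\geq2+2\max_r|b_r|$, and call a radius $R$ \emph{good} if $R\geq R_0$ and $R\notin\mathcal P$.

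\subsection{Bounds for the Christoffel function}
Let
\begin{equation*}
\kappa_n(\mu)=\Big(\sum_{k<n}|P_k(\mu^2)|^2\Big)^{1/2}=\max\big\{|P(\mu^2)|:\ \deg P<n,\ \|P\|_{L^2(\rho)}\leq1\big\}.
\end{equation*}

\begin{lemma}\label{chris}
Let $R$ be good, $|\mu|=R$ and $\sigma>0$.
\begin{enumerate}
\item[(i)] $C_R^{-1}\leq t^{-\sigma}\kappa_n(\mu)\leq C_R\,\sigma^{-1/2}$ for all $n\geq n_R$.
\item[(ii)] As $n\to\infty$, all limit points of $\sigma^{1/2}|D(\mu)|\,t^{-\sigma}\kappa_n(\mu)$ lie in $[C^{-1},C]$, with $C$ independent of $\mu$ and $R$.
\end{enumerate}
Moreover, $\kappa_n(\mu)\leq(Ct)^\sigma$ in the half-strip $\sigma\geq1$, $|\Im\mu|\leq1$.
\end{lemma}

\begin{proof}
{\it The model.} For $\beta>0$ let $D_\beta(\mu)=\Gamma(\beta+\mu)^3/\Gamma(2\mu)$. Define $P^\beta_k$ and $\kappa_n^\beta$ as above, with $D_\beta$ in place of $D$ and no atoms. The $P_k^\beta$ are continuous dual Hahn polynomials. By their generating function and norms \cite[\S9.3]{KLS},
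\begin{equation}\label{gen}
P_k^\beta(\mu^2)=\frac1{\Gamma(2\beta)}\Big(\frac{k!}{\Gamma(k+2\beta)}\Big)^{1/2}\,[\zeta^k]\,(1-\zeta)^{-\beta-\mu}\,{}_2F_1(\beta-\mu,\beta-\mu;2\beta;\zeta),
\end{equation}
where $[\zeta^k]$ denotes the Taylor coefficient. Gauss's connection formula at $\zeta=1$ and Darboux's method give
\begin{equation*}
k^{1/2}P_k^\beta(\mu^2)=\frac{k^\mu}{D_\beta(\mu)}+\frac{k^{-\mu}}{D_\beta(-\mu)}+O(k^{\sigma-1}),
\end{equation*}
uniformly on compact sets $X\subset\{\sigma\geq0,\ 2\mu\notin\mathbb Z\}$. Summing over $k$, we get for $\mu\in X$ with $\sigma>0$, and for $n\geq n_X$,
\begin{equation}\label{model}
n^{-\sigma}\kappa_n^\beta(\mu)\to\frac1{\sqrt{2\sigma}\,|D_\beta(\mu)|},\qquad
C_X^{-1}\leq n^{-\sigma}\kappa_n^\beta(\mu)\leq C_X\,\sigma^{-1/2}.
\end{equation}
Only the lower bound needs comment. The terms with $n/2\leq k<n$ contribute
\begin{equation*}
\int_{1/2}^1|\alpha s^\mu+\alpha's^{-\mu}|^2\,\frac{\d s}s+O(1/n)
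\end{equation*}
to $n^{-2\sigma}(\kappa_n^\beta)^2$, where $|\alpha|=1/|D_\beta(\mu)|$ and $\alpha'$ is bounded. The functions $s^{\mu}$ and $s^{-\mu}$ are linearly independent for $\mu\in X$. By compactness the integral is at least $c_X|\alpha|^2$.

Next let $\sigma\geq1$ and $|\Im\mu|\leq p$. Then $|(\beta+\mu)_k|/k!$ increases with $k$. By Gauss's sum, the coefficient in \eqref{gen} has modulus at most
\begin{equation*}
\frac{|(\beta+\mu)_k|}{k!}\sum_{m\geq0}\frac{|(\beta-\mu)_m|^2}{m!\,(2\beta)_m}
=\frac{|\Gamma(k+\beta+\mu)|}{k!}\,\frac{\Gamma(2\beta)\Gamma(2\sigma)}{|\Gamma(\beta+\mu)|^3}\leq C^\sigma(k+1)^{\beta+\sigma-1}.
\end{equation*}
The last step uses $\Gamma(k+\beta+\sigma)/k!\leq((k+1)(\beta+\sigma))^{\beta+\sigma-1}$ and Stirling's formula. Hence $\kappa_n^\beta(\mu)\leq(Cn)^\sigma$ in this half-strip.

{\it The comparison.} Choose $\beta$ by $3\beta=\sum_rb_r-\frac12(p-1)$. Thus $3\beta=b_0+b_{p+1}+\frac12$ for even $p$, and $3\beta=b_0+b_1+b_{p+1}$ for odd $p$. In both cases $\beta>0$ by \eqref{pair}. Stirling's formula gives
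\begin{equation}\label{stir}
|D(\mu)|\asymp\big|\mu^{p\mu+3\beta-1}e^{-p\mu}4^{-\mu}\big|\asymp c_0^{-\sigma}\,|D_\beta(p\mu)|,\qquad\sigma\geq0,\ |\mu|\geq R_0.
\end{equation}
This is the origin of the constant $c_0$.

Let $T(z)=\prod(z-(b_r+k)^2)$, the product being over all $b_r+k\leq0$ with $k\geq0$. Let $d=\deg T$ and $\beta'=\beta+\frac23d$. Then $T$ vanishes at the atoms of $\rho$, and also at $0$ if $D(0)\neq0$. By \eqref{stir}, for all real $\lambda$,
\begin{equation*}
|D(i\lambda)|\geq c\,|D_\beta(ip\lambda)|,\qquad|T(-\lambda^2)D(i\lambda)|\leq C\,|D_{\beta'}(ip\lambda)|.
\end{equation*}
We now use the extremal characterization of $\kappa_n$, testing with multiples of $T$ for the lower bound. It yields
\begin{equation*}
c\,|T(\mu^2)|\,\kappa^{\beta'}_{n-d}(p\mu)\leq\kappa_n(\mu)\leq C\,\kappa_n^\beta(p\mu).
\end{equation*}
For $\sigma\geq0$ and $|\mu|\geq R_0$ we have $|D_{\beta'}(p\mu)|\asymp|T(\mu^2)D_\beta(p\mu)|$. Since $n^p=c_0t$, all assertions follow from \eqref{stir} and the bounds for the model.
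\end{proof}

\subsection{Proof of Theorem \ref{thmII}}
Define real polynomials $\F=(F_1,F_2)$ by
\begin{equation*}
F_1(z)+iF_2(z)=(z+i)\,\frac{\Pi_n(z,-i)}{\sqrt{\Pi_n(i,-i)}}.
\end{equation*}
By the Christoffel--Darboux formula, $F_1$ and $F_2$ lie in the span of $P_{n-1}$ and $P_n$. So $\F(z)\wedge\F(z')$ is a constant multiple of $(z-z')\Pi_n(z,z')$. Evaluation at $(i,-i)$ shows that the constant is $1$. The second identity in \eqref{CD} follows from the first, because $\int\Pi_n(z,z')\,\d\rho(z')=1$.

{\it Step one: a priori bounds.} The polynomial $(F_1+iF_2)/(z+i)$ has degree less than $n$ and norm $1$. Hence
\begin{equation}\label{b1}
\int\frac{|\F(z)|^2}{1+z^2}\,\d\rho(z)=1,\qquad|\F(\mu^2)|\leq(1+|\mu|^2)\,\kappa_n(\mu).
\end{equation}
With Lemma \ref{chris} this proves (a). Since $\F$ is orthogonal to polynomials of degree at most $n-2$, every $P$ of degree less than $n$ satisfies
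\begin{equation*}
P(\mu^2)\,\widehat\F(\mu)=2\mu\int\frac{P(z)\F(z)}{\mu^2-z}\,\d\rho(z).
\end{equation*}
Let $\sigma>0$ and $|\mu|\geq R_0$. On the support of $\rho$ we have $|\mu^2-z|\geq\sigma|\mu|/2$, and therefore $|z+i|/|\mu^2-z|\leq C|\mu|/\sigma$. Take $P$ extremal for $\kappa_n(\mu)$ and apply the Cauchy--Schwarz inequality:
\begin{equation}\label{b2}
|\widehat\F(\mu)|\leq\frac{C|\mu|^2}{\sigma\,\kappa_n(\mu)}.
\end{equation}

{\it Step two: compactness.} Put $\mathbf e_n(\mu)=t^\mu\,\widehat\F(\mu)$. By \eqref{refl},
\begin{equation}\label{erefl}
\mathbf e_n(-\mu)=w(\mu)\,t^{-\mu}\F(\mu^2)-t^{-2\mu}\mathbf e_n(\mu).
\end{equation}
By \eqref{b1}--\eqref{erefl} and Lemma \ref{chris}(i), we have $|\mathbf e_n(\mu)|\leq C_R/|\Re\mu|$ on the whole of any good circle $|\mu|=R$, for large $n$. On that circle $|\mu^2+R^2|=2R\,|\Re\mu|$. Multiply $\mathbf e_n$ by $\mu^2+R^2$ and by a fixed polynomial that removes its poles in the disc. The maximum principle bounds the product uniformly in $n$.

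By Montel's theorem, along a subsequence $\mathbf e_n$ tends to a meromorphic function $\mathbf e$, locally uniformly off $\mathcal P$. By \eqref{erefl}, $t^{-\mu}\F(\mu^2)$ tends to $\mathbf f(\mu)=\mathbf e(-\mu)/w(\mu)$ in $\{\sigma>0\}\setminus\mathcal P$. By the maximum principle this convergence extends to all of $\{\sigma>0\}$, and $\mathbf f$ is holomorphic there.

{\it Step three: Liouville's theorem.} Let $\mathbf q=\mathbf e/D$, so that $\mathbf q(-\mu)=D(\mu)\mathbf f(\mu)$ for $\sigma>0$. We claim that $\mathbf q$ is entire.
\begin{itemize}
\item In the closed right half-plane, $\mathbf e$ has at most simple poles, at the points $\mu_k$, where $D$ also has poles. If $D(0)=0$, then $\mathbf e_n(0)=0$ by \eqref{refl}, so $\mathbf e(0)=0$.
\item In the open left half-plane, we need $\mathbf f(\mu_k)=0$. This holds because $\rho$ has an atom at $\mu_k^2$, so that $\F(\mu_k^2)$ is bounded in $n$ by \eqref{b1}.
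\end{itemize}
By \eqref{b1}, \eqref{b2} and Lemma \ref{chris}(ii), both $|\mathbf q(\mu)|$ and $|\mathbf q(-\mu)|$ are at most $C|\mu|^2\sigma^{-1/2}$ on good circles. That is,
\begin{equation*}
|\mathbf q(Re^{i\theta})|\leq CR^{3/2}|\cos\theta|^{-1/2}.
\end{equation*}
The right side is integrable in $\theta$, so Cauchy's formula shows that $\mathbf q(\mu)=\mathbf u+\mu\mathbf v$. In the limit, the second identity in \eqref{CD} becomes $\mathbf q(-\mu)\wedge\mathbf q(\mu)=2\mu$. Hence $\mathbf u\wedge\mathbf v=1$. \qed

\subsection{A double contour integral for the kernels}
Put
\begin{equation*}
\tilde G_j(\mu)=\frac{\prod_{r>j}\Gamma(b_r-\mu)}{\prod_{r<j}\Gamma(b_r+\mu)},\qquad
G_\ell(\mu)=\frac{\prod_{r<\ell}\Gamma(b_r-\mu)}{\prod_{r>\ell}\Gamma(b_r+\mu)}.
\end{equation*}
By \eqref{conn}, $g_\ell(\mu,y)=m_\ell(\mu,y)+m_\ell(-\mu,y)$, where
\begin{equation}\label{mdef}
m_\ell(\mu,y)=\frac{G_\ell(\mu)}{D(-\mu)}\,y^\mu M(b_\ell+\mu,1+2\mu,y).
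\end{equation}
In the same way $\tilde g_j$ splits into terms $\tilde m_j$, defined with $\tilde G_j$ and $b_j$. Note that
\begin{equation}\label{wm}
w\,m_\ell=\Gamma(b_\ell+\mu)\prod_{r<\ell}\Gamma(b_r\pm\mu)\cdot y^\mu\,\frac{M(b_\ell+\mu,1+2\mu,y)}{\Gamma(2\mu)},
\end{equation}
and that the last quotient is entire. The same formula holds for $w\,\tilde m_j$, with a product over $r>j$.

We need three estimates. Let $x,y$ be bounded, and let $\mu$ keep a fixed distance from $\mathcal P$. If $\sigma$ is bounded below, then $(b_r+\mu+k)/(1+2\mu+k)$ is bounded for $k\geq0$, so
\begin{equation}\label{e1}
M(b_r+\mu,1+2\mu,y)=1+O(y).
\end{equation}
For $\sigma\geq0$ and $|\mu|\geq1$, formula \eqref{wm} and Stirling's formula give
\begin{equation}\label{e2}
|w(\mu)m_\ell(\mu,y)|\leq C|\mu|^Ce^{-\frac\pi2|\Im\mu|}\,(Cy/|\mu|)^\sigma,
\end{equation}
and likewise for $\tilde m_j$. If moreover $\sigma$ is bounded and $j<\ell$, then for either sign
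\begin{equation}\label{e3}
|w(\mu)\tilde m_j(\mu,x)m_\ell(\pm\mu,y)|\leq C|\mu|^Ce^{-\pi|\Im\mu|}\,x^\sigma y^{\pm\sigma}.
\end{equation}

Fix $R$ and $\delta>0$ such that every radius in $[R,R+3\delta]$ is good. Let $\mathcal O$ and $\mathcal O'$ be the circles about $0$ of radii $R$ and $R+\delta$. Let $\Lambda$ and $\Lambda'$ be the boundaries of the half-strips
\begin{equation*}
\{\sigma>R+2\delta,\ |\Im\mu|<1\}\qquad\text{and}\qquad\{\sigma>R+3\delta,\ |\Im\mu|<\tfrac12\}.
\end{equation*}
All four contours are oriented clockwise. Put $\Sigma=\mathcal O\cup\Lambda$ and $\Sigma'=\mathcal O'\cup\Lambda'$. Then $|\mu^2-\nu^2|$ is bounded below on $\Sigma\times\Sigma'$. Finally, let
\begin{equation*}
\F^\sharp(\mu)=\widehat\F(-\mu)\ \ \text{on the circles},\qquad\F^\sharp(\mu)=w(\mu)\F(\mu^2)\ \ \text{on }\Lambda\cup\Lambda'.
\end{equation*}

\begin{proposition}\label{exact}
For all $j,\ell$ and $x,y>0$,
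\begin{align*}
\mathcal M_{j\ell}(x,y)={}&\int_\Sigma\int_{\Sigma'}\frac{\F^\sharp(\mu)\wedge\F^\sharp(\nu)}{\mu^2-\nu^2}\,\tilde m_j(\mu,x)\,m_\ell(\nu,y)\,\frac{\d\nu\,\d\mu}{(2\pi i)^2}\\
&-\mathbf 1_{j<\ell}\int_{\Re\mu=R}w(\mu)\,\tilde m_j(\mu,x)\,g_\ell(\mu,y)\,\frac{\d\mu}{2\pi i}.
\end{align*}
\end{proposition}

\begin{proof}
We drop the indices and the arguments $x,y$. Let $\omega(\mu)=\widehat1(-\mu)$, and let $\mathcal O_+$ be the right half of $\mathcal O$, traversed upwards. For every even entire $f$,
\begin{equation}\label{arc}
\int_{\mathcal O}f\omega\tilde m\,\frac{\d\mu}{2\pi i}
=\int_{\mathcal O_+}f\,\big(\widehat1\,\tilde g-w\tilde m\big)\,\frac{\d\mu}{2\pi i}
=\int_{|z|<R^2}f\tilde g\,\d\rho-\int_{\mathcal O_+}fw\tilde m\,\frac{\d\mu}{2\pi i}.
\end{equation}
For the first equality, substitute $\mu\to-\mu$ on the left half of $\mathcal O$, and use $\omega=w-\widehat1$ on the right half. The second is Cauchy's formula in the variable $\mu^2$.

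If $f\tilde g$ is $\rho$-integrable, the part $|z|>R^2$ of $\langle f\tilde g\rangle$ is the integral of $fw\tilde m/2\pi i$ over $i\mathbb R\cap\{|\mu|>R\}$. Therefore
\begin{equation}\label{split}
\langle f\tilde g\rangle=\int_{\mathcal O}f\omega\tilde m\,\frac{\d\mu}{2\pi i}+\int_\gamma fw\tilde m\,\frac{\d\mu}{2\pi i},
\end{equation}
where $\gamma$ is the imaginary axis indented along $\mathcal O_+$. If $f$ is a polynomial, \eqref{e2} lets us deform $\gamma$ to $\Lambda$. The same holds with $g,m,\mathcal O',\Lambda'$. By \eqref{CD}, the sum over $k$ in Theorem \ref{thmI} is thus the double integral in the proposition, but with $\omega\F$ in place of $\F^\sharp$ on the circles.

The difference $\mathbf o(\mu)=\widehat\F(-\mu)-\omega(\mu)\F(\mu^2)$ is an odd polynomial. By \eqref{CD}, $\F(\mu^2)\wedge\mathbf o(\mu)=-2\mu$. Symmetrizing under $\nu\to-\nu$ replaces $m$ by the entire function $g/2$ in the following integral, so
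\begin{equation*}
\int_{\mathcal O'}\frac{\mathbf o(\nu)\,m(\nu)}{\mu^2-\nu^2}\,\frac{\d\nu}{2\pi i}=
\begin{cases}\mathbf o(\mu)g(\mu)/(2\mu),&\mu\in\mathcal O,\\0,&\mu\in\Lambda.\end{cases}
\end{equation*}
The analogous integral over $\mu\in\mathcal O$ vanishes for every $\nu\in\Sigma'$, since $\Sigma'$ lies outside $\mathcal O$. Hence the sum over $k$ equals the double integral in the proposition plus
\begin{equation*}
J=\int_{\mathcal O}g\,\omega\,\tilde m\,\frac{\d\mu}{2\pi i}.
\end{equation*}

{\it Case $j<\ell$.} Apply \eqref{split} with $f=g$, and move $\gamma$ to the line $\Re\mu=R$ by \eqref{e3}. Then $\langle\tilde gg\rangle$ is $J$ plus the line integral in the proposition, and $J$ cancels.

{\it Case $j\geq\ell$.} We must show that $J=0$. By \eqref{arc} and continuity, we may assume that $a$ is non-resonant. As in \eqref{Wil}, the first term on the right of \eqref{arc} is then the integral of $gw\tilde m/2\pi i$ over $\mathcal C\cap\{|\mu|<R\}$. By \eqref{wm}, the function $gw\tilde m$ is $\Gamma(b_j+\mu)$ times an entire function. So it has no poles to the right of $\mathcal C$, and the two terms in \eqref{arc} cancel.
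\end{proof}

\subsection{Proof of Theorem \ref{main}}
{\it Step one: the limit.} Put $x=\xi/t$ and $y=\eta/t$ in Proposition \ref{exact}, with $\xi,\eta$ in a compact subset of $(0,\infty)$. Pass to a subsequence as in Theorem \ref{thmII}(b). On the circles and on the half-strip contours alike, $t^{-\mu}\F^\sharp(\mu)\to D(-\mu)(\mathbf u-\mu\mathbf v)$. By \eqref{mdef} and \eqref{e1},
\begin{equation*}
\F^\sharp(\mu)\,\tilde m_j(\mu,\xi/t)\to(\mathbf u-\mu\mathbf v)\,\tilde G_j(\mu)\,\xi^\mu,
\end{equation*}
and likewise in the variable $\nu$. On $\Lambda$ the left side is at most $(C/|\mu|)^\sigma$, by Theorem \ref{thmII}(a) and \eqref{e2}. So the convergence holds in $L^1(\Sigma)$, uniformly in $\xi$. Moreover $(\mathbf u-\mu\mathbf v)\wedge(\mathbf u-\nu\mathbf v)=\mu-\nu$.

In the line integral, the term $m_\ell(\mu,y)$ of $g_\ell$ contributes $O(t^{-2R})$ by \eqref{e3}. The term $m_\ell(-\mu,y)$ is handled by \eqref{mdef} and \eqref{e1}. We find that $\mathcal M_{j\ell}(\xi/t,\eta/t)$ converges uniformly to
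\begin{equation}\label{Z}
Z(\xi,\eta)=\int_\Sigma\int_{\Sigma'}\frac{\tilde G_j(\mu)G_\ell(\nu)}{\mu+\nu}\,\xi^\mu\eta^\nu\,\frac{\d\nu\,\d\mu}{(2\pi i)^2}
-\mathbf 1_{j<\ell}\int_{\Re\mu=R}\tilde G_j(\mu)G_\ell(-\mu)\Big(\frac\xi\eta\Big)^\mu\frac{\d\mu}{2\pi i}.
\end{equation}
This does not depend on the subsequence, so the whole sequence converges.

{\it Step two: identification.} We show that
\begin{equation}\label{ZG}
Z(\xi,\eta)=\xi^{1-b_0}\eta^{b_0}\,\mathcal G^{(p)}_{j\ell}(\xi,\eta).
\end{equation}
After multiplication by $(-1)^\ell\eta-(-1)^j\xi$, both sides are real-analytic on $(0,\infty)^2$. So we may assume $\xi<\eta$. Define the entire function
\begin{equation*}
h(\mu)=\int\frac{G_\ell(\nu)\,\eta^\nu}{\mu+\nu}\,\frac{\d\nu}{2\pi i},
\end{equation*}
where the contour is a clockwise loop from $+\infty$ around the poles of $G_\ell$ and the point $-\mu$. The integral over $\Sigma'$ in \eqref{Z} produces $h(\mu)$ for $\mu\in\mathcal O$, and $h(\mu)+G_\ell(-\mu)\eta^{-\mu}$ for $\mu\in\Lambda$. Since $b_{r+1}=1-b_r$,
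\begin{equation*}
\tilde G_j(\mu)G_\ell(-\mu)=\prod_{r=j}^{\ell-1}\frac\pi{\sin\pi(b_r+\mu)}\quad(j<\ell),\qquad
\tilde G_j(\mu)G_\ell(-\mu)=\prod_{r=\ell}^{j-1}\frac{\sin\pi(b_r+\mu)}\pi\quad(j\geq\ell).
\end{equation*}
So the extra integral over $\Lambda$ cancels the line integral if $j<\ell$, and vanishes if $j\geq\ell$. Thus
\begin{equation*}
Z=\int\tilde G_j(\mu)\,h(\mu)\,\xi^\mu\,\frac{\d\mu}{2\pi i},
\end{equation*}
over a clockwise loop from $+\infty$ around the poles of $\tilde G_j$.

Now substitute $u=b_0-\nu$ and $v=b_0-1+\mu$ in Definition \ref{defG}. By \eqref{ab}, the two Gamma quotients become $G_\ell(\nu)$ and $\tilde G_j(\mu)$. The relation $\Gamma(s+1)=s\Gamma(s)$ gives
\begin{equation*}
\tilde G_j(\mu)G_\ell(\nu)\,\frac{K(u)-K(v)}{u-v}=\frac{(-1)^\ell\,\tilde G_j(\mu)G_\ell(\nu-1)-(-1)^j\,\tilde G_j(\mu-1)G_\ell(\nu)}{\mu+\nu-1}.
\end{equation*}
The left side has no pole at $\nu=1-\mu$, so for each $\mu$ we may let the $\nu$-loop enclose this point. Integration against $\eta^\nu\,\d\nu/2\pi i$ then gives
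\begin{equation*}
(-1)^\ell\eta\,\tilde G_j(\mu)h(\mu)-(-1)^j\,\tilde G_j(\mu-1)h(\mu-1).
\end{equation*}
Integration against $\xi^\mu\,\d\mu/2\pi i$ gives $((-1)^\ell\eta-(-1)^j\xi)\,Z$. This proves \eqref{ZG}.

{\it Step three: return to $N=n$.} Rescaling the integration variables shows that passing from $N=1$ to general $N$ replaces $\mathbb M_{j\ell}(x,y)$ by $N^{1+a_{1j}-a_{1,\ell-1}}\,\mathbb M_{j\ell}(Nx,Ny)$. By \eqref{ab} this exponent is $b_{j+1}+b_{\ell-1}$. Hence, with $N=n$ and $s=c_0/n^{p+1}=1/(nt)$,
\begin{equation*}
s\,\mathbb K_{j\ell}(s\xi,s\eta)=s^{\frac{\varpi_\ell-\varpi_j}{p+1}}\,e^{-\frac{\xi+\eta}{2t}}\,\xi^{\frac12a_j-b_{j+1}}\,\eta^{\frac12a_\ell-b_{\ell-1}}\,\mathcal M_{j\ell}(\xi/t,\eta/t).
\end{equation*}
Finally, $1-b_0-b_{j+1}=-a_{1j}$ and $b_0-b_{\ell-1}=a_{1,\ell-1}$. The theorem follows from step one and \eqref{ZG}. \qed

\begin{thebibliography}{99}
\bibitem{BB} M. Bertola and T. Bothner, \emph{Universality conjecture and results for a model of several coupled positive-definite matrices}, Comm. Math. Phys. 337 (2015), 1077--1141. Numbering as in arXiv:1407.2597.
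\bibitem{BGS1} M. Bertola, M. Gekhtman and J. Szmigielski, \emph{The Cauchy two-matrix model}, Comm. Math. Phys. 287 (2009), 983--1014.
\bibitem{BGS3} M. Bertola, M. Gekhtman and J. Szmigielski, \emph{Cauchy--Laguerre two-matrix model and the Meijer-G random point field}, Comm. Math. Phys. 326 (2014), 111--144.
\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.
\bibitem{EM} B. Eynard and M. L. Mehta, \emph{Matrices coupled in a chain. I. Eigenvalue correlations}, J. Phys. A 31 (1998), 4449--4456.
\bibitem{KLS} R. Koekoek, P. A. Lesky and R. F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues}, Springer, 2010.
\bibitem{Ko} T. H. Koornwinder, \emph{Special orthogonal polynomial systems mapped onto each other by the Fourier--Jacobi transform}, Lecture Notes in Math. 1171, Springer, 1985, 174--183.
\bibitem{Lu1} D. S. Lubinsky, \emph{A new approach to universality limits involving orthogonal polynomials}, Ann. of Math. 170 (2009), 915--939.
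\bibitem{Lu2} D. S. Lubinsky, \emph{Universality limits in the bulk for arbitrary measures on compact sets}, J. Anal. Math. 106 (2008), 373--394.
\bibitem{Mo} L. D. Molag, \emph{The matching condition for larger size Riemann--Hilbert problems}, arXiv:1911.01322.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, https://dlmf.nist.gov.
\bibitem{Ol} G. Olshanski, \emph{Point processes and the infinite symmetric group. Part V: Analysis of the matrix Whittaker kernel}, arXiv:math/9810014.
\bibitem{Ro} M. Rosenblum, \emph{On the Hilbert matrix. II}, Proc. Amer. Math. Soc. 9 (1958), 581--585.
\bibitem{TW} C. A. Tracy and H. Widom, \emph{Level spacing distributions and the Bessel kernel}, Comm. Math. Phys. 161 (1994), 289--309.
\bibitem{Wil} J. A. Wilson, \emph{Some hypergeometric orthogonal polynomials}, SIAM J. Math. Anal. 11 (1980), 690--701.
\bibitem{Wim} J. Wimp, \emph{A class of integral transforms}, Proc. Edinburgh Math. Soc. 14 (1964), 33--40.
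\bibitem{Ya} S. Yakubovich, \emph{New biorthogonal sequences generated by index integrals of the weight functions}, arXiv:2601.02866.
\end{thebibliography}

\end{document}
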